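\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge An Inverse Spectral Transform for Cellular Automata over Finite Rings and Finite Fields}

\bigskip\bigskip

\textit{Abstract}
\end{center}

We give a full integration scheme for three families of Cellular Automata related to the Schroedinger discrete spectral problem. The first exists for every modulus and every finite field, and contains Bruschi's automata CA2a and CA2b. The second consists of standard, reversible automata. The third continues the Backlund Transformation of the Kac--van Moerbeke lattice through all its singularities on a finite field. Each family is linearized by a bijective spectral transform. For the first and the third we also obtain the exact periods and a complete set of constants of motion.

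\bigskip

{\small Mathematics Subject Classification: 37B15, 37K15, 39A36}

\section{Introduction}

Cellular Automata (CA) related to the Schroedinger discrete spectral problem (SDSP) go back to \cite{BSR}. Bruschi \cite{B} added three more, each with infinitely many constants of motion. One of them, CA1, is a standard CA. The other two, CA2a and CA2b, are ``filter'' CA \cite{PST}, that is, they are updated by a sweep from left to right. They arise by reducing the Backlund Transformation (BT) of the Kac--van Moerbeke lattice modulo $p^k$, for potentials $u\equiv1 \bmod p$. The goal stated in \cite{B} is a full integration scheme on finite fields. Three obstacles remained:

\begin{enumerate}
\item No invertible spectral transform was available. For the automaton of \cite{BSR}, Pogrebkov \cite{P} found one Jost solution over $\F_2$ and left the definition of spectral data open.

\item On a field the condition $u\equiv 1\bmod p$ leaves only $u=1$, while other potentials lead to zero denominators. For the closely related discrete KdV equation, Kanki, Mada and Tokihiro \cite{KMT,KMT2} avoid these by computing with rational functions or $p$-adic numbers, so the system is no longer finite. They point out the difficulty of constructing a space of initial conditions instead.

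\item In \cite{B} the standard form and the direct reduction of the BT are achieved by different automata.
\end{enumerate}

Other work on finite fields provides Lax pairs \cite{BBGP}, algebro-geometric families of solutions \cite{BD}, and automata without denominators built from box-ball systems or Yang--Baxter maps \cite{Y,AT}. To our knowledge, none of it solves the initial value problem by a spectral transform.

Here we remove the three obstacles, for data that are trivial near $n=-\infty$ and arbitrary elsewhere. We construct:

\begin{itemize}
\item filter automata CA3 over every finite commutative ring. They include CA2a and CA2b, but are nonlinear also over a field. Their spectral transform is a bijection onto all Laurent series, it turns the evolution into a multiplication, and it is inverted by determinants (Theorems 1 and 2);

\item standard, reversible, nearest-neighbour automata CA4, which obey the same BT and are conjugate to a linear CA on their admissible configurations (Theorem 3);

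\item a filter automaton CA5 with finite memory, which continues the BT through every singularity for an arbitrary nowhere vanishing potential on a finite field. It is linearized in the same way, and away from the singularities it agrees with every $p$-adic lift (Theorem 4).
\end{itemize}

Theorem 5 gives the constants of motion and the periods. We do not treat CA1 or the automaton of \cite{BSR}, whose dynamics depends on zeros of the potential.

Several ingredients are classical. Our parametrization of $u$ is a Miura transformation \cite{Wa}. The local rule of CA3 and CA4 is Hirota's lattice equation \cite{H} in other variables. That equation was put on finite fields in \cite{BBGP}, and related rules, also based on a quadratic norm, occur in the quaternionic lattices of \cite{SV}. We use Schur's algorithm (see \cite{TT}), the discrete Marchenko equation \cite{CK} and Han's super $1$-fractions \cite{Han}. Acting on continued fractions by a finite automaton is Raney's idea \cite{R}, and Lunnon \cite{L} used a CA to pass through blocks of vanishing Toeplitz determinants. Everything needed is proved below.

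\section{Spectral problem, associated CA and their integration}

The SDSP is
\begin{equation}\label{sp}
\psi(n-1)+u(n)\psi(n+1)=\lambda\psi(n),\qquad \lambda=z+z^{-1},\quad n\in\Z .
\end{equation}
A prime will denote the value at time $t+1$. The evolution $\psi'(n)=\psi(n)+U(n)\psi(n+2)$ is compatible with (\ref{sp}) when
\begin{equation}\label{cc}
u'(n)+U(n-1)=u(n)+U(n),\qquad u'(n)U(n+1)=u(n+2)U(n).
\end{equation}
If $u=u'=1$ and $U=b$ for $n\ll0$, this is the BT with parameter $b$:
\begin{equation}\label{bt}
u'(n)=u(n)+U(n-1)\Big(\frac{u(n+1)}{u'(n-1)}-1\Big),
\end{equation}
\begin{equation}\label{bt2}
U(n-1)=b+\sum_{j<n}\big(u'(j)-u(j)\big)=b\prod_{j<n}\frac{u(j+1)}{u'(j-1)} .
\end{equation}

A finite commutative ring is a product of local rings, and our constructions act factor by factor. So let $A$ be a finite local ring, with maximal ideal $\m$ and residue field $\F$ of characteristic $p$. The main examples are $\Z/p^k$ and the finite fields. Choose $s,d\in A$ such that
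\[
N(q)=1+sq+dq^2\quad\text{is a unit for every }q\in A .
\]
This happens in exactly two cases, and both occur for every $A$:
\[
\text{(I)}\ \ s,d\in\m;\qquad\text{(II)}\ \ N\text{ is an irreducible quadratic modulo }\m .
\]
Put $B=A[\alpha]/(\alpha^2-s\alpha+d)$ and $\beta=s-\alpha$. A bar denotes the automorphism exchanging $\alpha$ and $\beta$. An element $\gamma=\gamma_0+\gamma_1\alpha$ is a unit iff $\gamma\bar\gamma=\gamma_0^2+s\gamma_0\gamma_1+d\gamma_1^2$ is a unit. In case (I) this means that $\gamma_0$ is a unit, and in case (II) that $\gamma_0$ or $\gamma_1$ is a unit.

Fix $b\in A$ and write
\[
\hat\gamma=\gamma_0+b\gamma_1\alpha,\qquad \langle\gamma,\delta\rangle=(\gamma\hat\delta)_0=\gamma_0\delta_0-bd\,\gamma_1\delta_1 .
\]
Let $\mathcal Q$ be the set of sequences $q:\Z\to A$ that vanish for $n\ll0$. We parametrize the potential by
\begin{equation}\label{miura}
u(n)=\big(1+\alpha q(n)\big)\big(1+\beta q(n+1)\big),
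\end{equation}
and define CA3 by
\begin{equation}\label{ca3}
\gamma(n)=\frac{1+\alpha q(n)}{\hat\gamma(n-1)},\qquad 1+\alpha q'(n)=\gamma(n)\hat\gamma(n+1),
\end{equation}
with $\gamma(n)=1$ for $n\ll0$. The memory carried by the sweep is one element of the finite group $B^\times$. In terms of $g=\gamma_1/\gamma_0$, which may be infinite in case (II), the rule is
\[
q(n)=g(n)\oplus bg(n-1),\quad q'(n)=g(n)\oplus bg(n+1),\quad
f\oplus g=\frac{f+g+sfg}{1-dfg}.
\]

\begin{theorem}
For every $b\in A$:\newline
1) CA3 is a well defined map $\mathcal Q\to\mathcal Q$;\newline
2) the potentials (\ref{miura}) satisfy the BT (\ref{bt}), (\ref{bt2});\newline
3) for $d=0$ and $s=c_2$, CA3 equals both automata CA2a and CA2b of \cite{B}.
\end{theorem}

\begin{proof}
1) In case (I), and in case (II) with $b$ a unit, the hat preserves $B^\times$. In case (II) with $b\in\m$, induction shows that $\gamma_0(n)$ is a unit and $\hat\gamma(n)\equiv\gamma_0(n)$ modulo $\m$. So the divisions are always possible. The form $\langle\,,\rangle$ is symmetric, hence
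\begin{equation}\label{one}
\langle\gamma(n),\gamma(n+1)\rangle=\langle\gamma(n+1),\gamma(n)\rangle=1 .
\end{equation}
Thus the second equation in (\ref{ca3}) defines $q'(n)\in A$.

2) Put $E(n)=\gamma(n)\overline{\gamma(n+1)}$ and $C(n)=\hat\gamma(n)\overline{\hat\gamma(n+1)}$. Expansion gives $\hat\gamma\,\overline{\hat\delta}-b\gamma\bar\delta=(1-b)\langle\gamma,\delta\rangle$. By (\ref{one}), (\ref{miura}) and (\ref{ca3}),
\begin{equation}\label{EC}
C(n)=1-b+bE(n),\quad u(n)=E(n)C(n-1),\quad u'(n)=E(n)C(n+1).
\end{equation}
Both equations (\ref{cc}) now hold with $U(n)=bE(n)E(n+1)$.

3) Here $\gamma_0=1$, by (\ref{one}). The homomorphism $\alpha\mapsto s$ from $B$ to $A$ sends $u$ to $1+sq$, and $U(n-1)$ to $b(1+sg(n-1))(1+sg(n))$. The rule for $g$ gives
\begin{align*}
q'(n)-q(n)&=b\,(1+sg(n))\,(g(n+1)-g(n-1)),\\
q(n+1)-q'(n-1)&=(1+sbg(n))\,(g(n+1)-g(n-1)),\\
1+sq'(n-1)&=(1+sbg(n))\,(1+sg(n-1)).
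\end{align*}
Therefore
\[
q'(n)=q(n)+U(n-1)\,\frac{q(n+1)-q'(n-1)}{1+sq'(n-1)} .
\]
With the sum in (\ref{bt2}) this is CA2a, and with the product it is CA2b.
\end{proof}

We turn to the spectral transform. Let $x=z^2$ be a formal variable and put
\[
\sigma=\frac{s}{1-x},\qquad \kappa=d+\sigma^2x,\qquad \omega=\frac{x+b}{1+bx},\qquad \Omega=\frac{\omega}{x}.
\]
We represent $B$ by matrices over $A[[x]]$ and introduce two diagonal matrices:
\[
\alpha\mapsto\begin{pmatrix}\sigma&1\\-\kappa&-\sigma x\end{pmatrix},\qquad
X=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}x+b&0\\0&1+bx\end{pmatrix}.
\]
The first matrix has trace $s$ and determinant $d$, as required. For $\gamma\in B$,
\[
Y\gamma X=(1+x)\hat\gamma X-(1-b)x\bar\gamma,\qquad X\gamma Y=(1+x)X\hat\gamma-(1-b)x\bar\gamma .
\]
These identities are linear in $\gamma$, and are checked by multiplying out for $\gamma=1$ and $\gamma=\alpha$. Together they give
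\begin{equation}\label{star}
Y\gamma X\hat\gamma=\hat\gamma X\gamma Y .
\end{equation}

A matrix acts on a series $F$ through the column $(F,1)^T$, by taking the ratio of the two components. The matrix $(1+\alpha q)X$ acts as
\begin{equation}\label{schur}
\Phi_q(F)=\frac{q+(1+\sigma q)xF}{1-\sigma qx-q\kappa xF}.
\end{equation}
For $q\in\mathcal Q$ we define the spectral datum $r$ and the reflection coefficient $\rho$ by
\[
F_n=\lim_{m\to\infty}\Phi_{q(n)}\circ\dots\circ\Phi_{q(m)}(0),\qquad
r=x^nF_n\ \ (n\ll0),\qquad \rho=\frac{\beta+\alpha x}{1-x}\,r .
\]
Since $\Phi_0(F)=xF$, the choice of $n$ is irrelevant. For $\rho=\sum\rho_jx^j$ let
\[
\tau_n=\det\big(\delta_{ij}+\rho_{n-i-j}\big)_{i,j\ge0}.
\]
This is a finite determinant, because $\rho_j=0$ for $j\ll0$.

\begin{theorem}
1) The map $q\mapsto r$ is a bijection from $\mathcal Q$ onto the ring $A((x))$ of Laurent series. If $q$ vanishes to the left of $\nu$, then $q(\nu),\dots,q(\nu+M-1)$ and $r\bmod x^{\nu+M}$ determine each other.\newline
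2) CA3 is reversible, and its evolution is $r(t)=\Omega^t\,r(0)$ for all $t\in\Z$.\newline
3) The SDSP has a Jost solution $\varphi$, equal to $z^{-n}$ for $n\ll0$. It also has a solution $\psi(n)\in z^n(1+xB[[x]])$, equal to $z^n+\rho z^{-n}$ for $n\ll0$. All $\tau_n$ are units, and
\begin{equation}\label{tau}
u(n)=\frac{\tau_{n+1}\tau_{n-2}}{\tau_n\tau_{n-1}},\qquad
\frac{\tau_n}{\tau_{n-2}}=\big(1+\beta q(n)\big)\prod_{j<n}N(q(j)).
\end{equation}
So $q(n)$ is the ratio of the two coordinates of $\tau_n/\tau_{n-2}$ in the basis $\beta,1$.
\end{theorem}

\begin{proof}
1) For $F\in A[[x]]$ the denominator in (\ref{schur}) is a unit, and $\Phi_q(F)\equiv q \bmod x$. The matrix has determinant $xN(q)$, so $\Phi_q(F)-\Phi_q(G)$ is $x(F-G)$ times a unit. Hence the limit $F_n$ exists. By induction on $M$, the map
\[
(q(n),\dots,q(n+M-1))\mapsto F_n\bmod x^M
\]
is well defined and injective. It is bijective because both sets have $|A|^M$ elements.

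2) Put $T_n=(1+\alpha q(n))X$ and $V_n=\gamma(n-1)Y\hat\gamma(n-1)^{-1}$. By (\ref{ca3}) and (\ref{star}),
\[
V_nT_n=\gamma(n-1)Y\gamma(n)X=\gamma(n-1)\hat\gamma(n)X\gamma(n)Y\hat\gamma(n)^{-1}=T'_{n-1}V_{n+1}.
\]
Let $\e=(0,1)^T$. We have $X\e=\e$ and $Y\gamma\e\equiv\hat\gamma\e \bmod x$. So $V_mT_m\e\equiv T'_{m-1}\e \bmod x$. For $n\ll0$ we have $V_n=Y$, and therefore
\[
Y\,T_n\cdots T_m\e=T'_{n-1}\cdots T'_{m-2}\,v,\qquad v\equiv(q'(m-1),1)^T \bmod x .
\]
Take ratios and let $m\to\infty$. This gives $\omega F_n=F'_{n-1}$, that is, $r'=\Omega r$. Since $b$ is either a unit or nilpotent, $\Omega=(1+b/x)/(1+bx)$ is invertible in $A((x))$.

3) Put $R_n=(\beta+\alpha x)F_n/(1-x)$, $W=xR_{n+1}$ and $q=q(n)$. Since $(1-x)^2\kappa=(\beta+\alpha x)(\alpha+\beta x)$, the recursion $F_n=\Phi_q(F_{n+1})$ gives
\[
R_n=\frac{q(\beta+\alpha x)+(1-x+sq)W}{\Delta},\qquad \Delta=1-x-sqx-q(\alpha+\beta x)W .
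\]
It follows that
\begin{align*}
\Delta(1+R_n)&=(1-x)(1+\beta q)(1+W),\\
\Delta(1+xR_n)&=(1-x)\big(1-\alpha qx+(x-\alpha q)W\big).
\end{align*}
Hence $m_n=(1+\beta q(n))(1+xR_n)/(1+R_n)$ lies in $1+xB[[x]]$ and satisfies
\[
m_n=1+x-(1+\alpha q)\frac{x+W}{1+W}=1+x-\frac{x\,u(n)}{m_{n+1}} .
\]
This is (\ref{sp}) for $\psi(n)=z\psi(n-1)/m_n$. For $n\ll0$ we have $R_n=x^{-n}\rho$, so we may start from $\psi(n)=z^n+\rho z^{-n}$.

The $u(n)$ are units, so (\ref{sp}) can be solved from left to right. This gives $\varphi(n)=z^{-n}K_n(x)$, where $u(n)K_{n+1}=(1+x)K_n-xK_{n-1}$. The $K_n$ are polynomials with $K_n(0)^{-1}=\prod_{j<n}u(j)$. Moreover $\psi(n,z)=\varphi(n,1/z)+\rho\,\varphi(n,z)$, since the two sides agree for $n\ll0$. Thus
\[
K_n(1/x)+x^{-n}\rho\,K_n(x)=1+O(x).
\]
The coefficients of $x^{-i}$, $i\ge0$, give the Marchenko system
\begin{equation}\label{mar}
\sum_{j\ge0}(\delta_{ij}+\rho_{n-i-j})K_{n,j}=\delta_{i0}.
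\end{equation}
Cramer's rule yields $\tau_nK_n(0)=\tau_{n-2}$. As $\tau_n=1$ for $n\ll0$, all $\tau_n$ are units. Formulas (\ref{tau}) follow from the value of $K_n(0)$ and (\ref{miura}).
\end{proof}

In particular, automata with different $b$ commute. Each of them is conjugate to the linear automaton $q'(n)+bq'(n-1)=q(n)+bq(n+1)$, which is the case $s=d=0$.

Over $\F_2$ and $\F_3$ every $\Omega$ is a monomial. To get a nontrivial evolution there, compose the three automata whose parameters are the roots of an irreducible cubic. The polynomial $N$ stays irreducible in the cubic extension. The product of the three multipliers has coefficients in the ground field, so by Theorem 2 the composition preserves sequences with values in that field.

Next we construct the standard CA. Assume that $b$ and $1-b^2$ are units. The hat then acts on the finite group $G=B^\times/A^\times$. In case (I), $G$ has $|A|$ elements. In case (II) it is the projective line over $A$. Each cell $k\in\Z$ holds a pair $(\xi(k),\eta(k))\in G^2$, and CA4 is
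\begin{equation}\label{ca4}
\xi'(k)=\eta(k-1)\,\hat\xi(k)\,\hat\xi(k-1)^{-1},\qquad \eta'(k)=\xi(k).
\end{equation}
This rule is explicit and local, and so is its inverse. Eliminating $q$ from (\ref{ca3}) gives
\[
\gamma(n,t+1)\,\hat\gamma(n-1,t+1)=\gamma(n,t)\,\hat\gamma(n+1,t).
\]
This is (\ref{ca4}) for $\xi=\gamma$, with $k=n+t$ as space and $n+2t$ as time. So CA4 is the same BT on a slanted lattice.

Put
\[
\langle\gamma,\delta\rangle_*=\gamma_0\delta_0+bd\,\gamma_1\delta_1+\frac{bs}{1+b}(\gamma_0\delta_1+\gamma_1\delta_0).
\]
Call a configuration \emph{admissible} if $\xi(k)=\eta(k)=1$ for $k\ll0$, and all $\langle\eta(k),\xi(k+1)\rangle$ and $\langle\xi(k),\eta(k)\rangle_*$ are units. In case (I) the unit conditions always hold. In case (II) over a field, each excludes one of the $|\F|+1$ values of the next entry. The first of them says that $q$ is finite.

\begin{theorem}
CA4 permutes the admissible configurations. There is a bijection from them onto $A((x))\times A((x+b))$ which turns CA4 into multiplication by $\omega$, and the shift to the right into multiplication by $x\omega$. Hence on these configurations CA4 is conjugate to the linear CA
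\[
\xi'(k)=\eta(k-1)+b\,\xi(k)-b\,\xi(k-1),\qquad \eta'(k)=\xi(k)
\]
over $A$, by a map that commutes with the shift.
\end{theorem}

\begin{proof}
We work over $\Lambda=A[[x]]\times A[[x+b]]$, whose elements have values at the two points $x=0$ and $x=-b$. Vectors in $\Lambda^2$ are taken up to unit factors. At $0$ the matrix $Y$ is invertible and $X=\mathrm{diag}(0,1)$. At $-b$ the matrix $X$ is invertible and $Y=\mathrm{diag}(0,1-b^2)$.

At either point, $\gamma\mapsto\gamma\e=(\gamma_1,\gamma_0-\sigma x\gamma_1)^T$ is a bijection $B\to A^2$. Call a vector \emph{good} at that point if its value lies in $B^\times\e$. In case (I) this means that its second component is a unit there, and in case (II) that some component is. So goodness is preserved by $B^\times$ and by invertible diagonal matrices. A vector with unit second component is good, and a good vector with zero first component has unit second component.

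A \emph{chain} for a configuration is a sequence of vectors $v_j$, good at both points, with
\begin{equation}\label{chain}
v_{2k}=\xi(k)Xv_{2k+1},\qquad v_{2k+1}=\eta(k)Yv_{2k+2}.
\end{equation}

Given a good $v_{2k}$, exactly one $\xi(k)\in G$ makes the first component of $\xi(k)^{-1}v_{2k}$ vanish at $0$. Then $v_{2k+1}=X^{-1}\xi(k)^{-1}v_{2k}$ lies in $\Lambda^2$ and is good at both points. The same holds at odd steps, with $Y$ and $-b$. So any good vector has a unique continuation to the right.

In a chain, the second component of $v_{2k+1}$ is a unit at $0$, and that of $v_{2k}$ is a unit at $-b$. Up to units,
\[
v_{2k+1}(0)=\eta(k)Y\xi(k+1)\e,\qquad v_{2k}(-b)=\xi(k)X\eta(k)\e .
\]
The second components of these vectors are $\langle\eta(k),\xi(k+1)\rangle$ and $\langle\xi(k),\eta(k)\rangle_*$. So the unit conditions are necessary for a chain to exist.

Conversely, suppose they hold. Then $\eta(k)Y\xi(k+1)X$ acts on ratios as an $x$-adic contraction of $A[[x]]$. This determines the $A[[x]]$-parts of all $v_{2k+1}$ uniquely, and then those of all $v_{2k}$, and they are good. Likewise $\xi(k)X\eta(k)Y$ contracts $A[[x+b]]$. Thus an admissible configuration has exactly one chain.

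For $k\ll0$ we have $v_{2k}=XYv_{2k+2}$. So the ratio $f_k\in\Lambda$ of $v_{2k}$ exists, and $(x\omega)^kf_k$ does not depend on $k$. This element of $A((x))\times A((x+b))$ is the spectral datum. It determines the configuration, by unique continuation. Every datum occurs, because $x\omega$ is a unit multiple of $x$ in the first factor and of $x+b$ in the second: for $k\ll0$, division by $(x\omega)^k$ gives some $f_k\in\Lambda$, and $(f_k,1)^T$ is good. The shift clearly multiplies the datum by $x\omega$.

Finally put $v'_{2k}=\hat\xi(k-1)^{-1}v_{2k-1}$ and $v'_{2k+1}=\xi(k)Yv'_{2k+2}$. By (\ref{chain}) and (\ref{star}),
\[
v'_{2k}=\hat\xi(k-1)^{-1}\eta(k-1)Y\xi(k)Xv_{2k+1}=\xi'(k)X\eta'(k)Yv'_{2k+2}.
\]
The $v'_{2k}$ are good. The $v'_{2k+1}$ are good at $0$ by their definition, and at $-b$ because $v'_{2k}=\xi'(k)Xv'_{2k+1}$. So $v'$ is a chain for the new configuration, which is therefore admissible. For $k\ll0$ we have $v'_{2k}=Yv_{2k}$, so the datum is multiplied by $\omega$. The linear CA is the case $s=d=0$.
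\end{proof}

\section{Arbitrary potentials on a finite field and their singularities}

We now drop the parametrization (\ref{miura}) and let $u$ take any nonzero values in a finite field $\F$. Then $u'(n-1)$ can vanish in (\ref{bt}), and we have to enlarge the alphabet. Let $b\ne0,1$ and put
\[
w=\lambda^{-2}=\frac{x}{(1+x)^2},\qquad \mu=(1-b)(1-b^{-1}).
\]
We use $2|\F|$ letters, each regarded as a map of $\F[[w]]=\F[[x]]$:
\[
L_u(h)=\frac{u}{1-wh}\ \ (u\ne0),\qquad Z(h)=wh,\qquad D_c(h)=c+wh .
\]
A \emph{block} of order $k\ge0$ is $Z^kL_uD_{c_1}\cdots D_{c_k}$. It occupies $2k+1$ sites and acts as
\begin{equation}\label{block}
h\mapsto\frac{uw^k}{1-c_1w-\dots-c_kw^k-w^{k+1}h}.
\end{equation}
A \emph{word} is a sequence of blocks indexed by the sites of $\Z$, with letter $L_1$ for $n\ll0$. It may end in an infinite string of $Z$'s. A site is \emph{regular} if it carries a block of order $0$. A potential is identified with the word $(L_{u(n)})$, all of whose sites are regular.

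Let $h_n$ be the limit of the composition of the letters from site $n$ onwards. Each letter maps $\F[[w]]$ bijectively onto $c+w\F[[w]]$ for some constant $c$, and multiplies differences by $w$ times a unit. The letters allowed at a given place realize each constant exactly once. So, if a block begins at $n$, the next $M$ letters correspond bijectively to $h_n\bmod w^M$. This is the super $1$-fraction expansion of \cite{Han}.

The map
\[
\Gamma(y)=\frac{(1+x)(1+y)}{1+xy}
\]
is a bijection of $\F[[x]]$ that preserves congruences modulo $x^M$ in both directions, and $L_1(\Gamma(y))=\Gamma(xy)$. We can therefore define
\[
\rho=x^{n+1}\,\Gamma^{-1}(h_n)\qquad(n\ll0),
\]
independently of $n$. The determinants $\tau_n$ are formed from $\rho$ as before.

The automaton CA5 sweeps from left to right, starting in the state $\mathsf R(1-b^{-1},1-b)$. On reading site $n$ it writes the new letter at site $n-1$, according to this table.
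\[
\begin{array}{l|l|l|l}
\text{state}&\text{read}&\text{write}&\text{new state}\\ \hline
\mathsf R(g,e)&L_u,\ u\ne g&L_{e(1-u/g)}&\mathsf R(\mu-\mu u/g,\ \mu u/g)\\
\mathsf R(g,e)&L_g&Z&\mathsf P_0(-e,1)\\
\mathsf R(g,e)&Z&L_e&\mathsf Q_0(-1/g,-1/g)\\ \hline
\mathsf P_j(e,f)&Z&Z&\mathsf P_{j+1}(e,f)\\
\mathsf P_j(e,f)&L_u&L_{eu}&\mathsf S_j(\mu,fu)\\
\mathsf S_{j+1}(c,f)&D_v&D_{c+v}&\mathsf S_j(-\mu v,f)\\
\mathsf S_0(c,f)&L_u&D_{c+f+u}&\mathsf R(\mu,-\mu u)\\
\mathsf S_0(c,f)&Z&D_{c+f}&\mathsf Q_0(1,0)\\ \hline
\mathsf Q_j(e,f)&Z&Z&\mathsf Q_{j+1}(e,f)\\
\mathsf Q_j(e,f)&L_u&L_{eu}&\mathsf W_j(\mu,fu)\\
\mathsf W_{j+1}(c,f)&D_v&D_{v-c}&\mathsf W_j(\mu(c-v),f)\\
\mathsf W_0(c,f)&D_v,\ v\ne c+f&L_{v-c-f}&\mathsf R(\mu(c+f-v),\mu)\\
\mathsf W_0(c,f)&D_{c+f}&Z&\mathsf P_0(1,0)
\end{array}
\]
Here $g,e\in\F^\times$ and $c,f,v\in\F$. The first row is a form of Wall's identity for $g$-fractions \cite{Wall}. The index $j\ge0$ serves only in the proof, and the automaton need not store it. Indeed, we shall see that a state $\mathsf S_j$ has $j>0$ iff the letter being read is a $D$, and a state $\mathsf W_j$ has $j>0$ iff the following letter is a $D$. So CA5 needs at most $5|\F|^2$ states and looks ahead by one letter.

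\begin{theorem}
1) CA5 maps words to words. On a potential it coincides with the BT (\ref{bt}) up to the first site where $u'$ vanishes.\newline
2) The map from words to $\rho$ is a bijection onto $\F((x))$, and $\rho(t)=\Omega^t\rho(0)$. In particular CA5 is reversible, and automata with different $b$ commute.\newline
3) Let the sites $n-1$ and $n$ be regular at time $t$. Then the letter at $n$ is $L_u$, with $u$ given by the first formula in (\ref{tau}). Suppose moreover that the initial word is a potential. Lift it and $b$ to a local domain $\mathcal O$ with residue field $\F$, keeping the value $1$ for $n\ll0$. If the BT meets no zero in the fraction field of $\mathcal O$, then the lifted $u(n,t)$ lies in $\mathcal O$ and reduces to $u$.\newline
4) If $\F=\F_p$ and $b\ne0,\pm1$, every word other than $\cdots L_1L_1\cdots$ contains a $Z$ at some time $0\le t\le(p-1)^2$.
\end{theorem}

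By 4), the extra letters cannot be avoided: for these parameters the BT has no nontrivial nonsingular solution with values in $\F_p$ and $u=1$ for $n\ll0$.

\medskip

\begin{proof}
1) The states record the position within the current blocks, as follows.
\begin{itemize}
\item In $\mathsf R$, input and output are both at the end of a block.
\item In $\mathsf P_j$, the input block has shown $j$ letters $Z$ and the output block $j+1$. In $\mathsf Q_j$ these numbers are exchanged.
\item In $\mathsf S_j$, there remain $j$ letters $D$ to be read and $j+1$ to be written. In $\mathsf W_j$ these numbers are exchanged.
\end{itemize}
Every row preserves this description, and the table covers every letter that can occur. So the output is a word, and the claim about $j$ holds.

For a potential, define $E(n)=u(n)/C(n-1)$ and $C(n)=1-b+bE(n)$, starting from $E=C=1$. By induction, as long as $C$ does not vanish, the state after site $n$ is $\mathsf R\big((1-b^{-1})C(n),(1-b)E(n)\big)$ and the letter written is $L_{E(n-1)C(n)}$. These are equations (\ref{EC}), which imply the BT. The second row is used exactly when $C(n)=0$, that is, when $u'(n-1)=0$.

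2) Bijectivity was shown above. Put $\zeta=1-\mu w$, and regard the states as maps of $\F[[w]]$:
\[
\mathsf R(g,e):h\mapsto\frac{e(g-h)}{g-\mu wh},
\]
\[
\mathsf P_j(e,f):h\mapsto\frac{eh}{\zeta-fw^{j+1}h},\qquad
\mathsf Q_j(e,f):h\mapsto\frac{e\zeta h}{1+fw^{j+1}h},
\]
\[
\mathsf S_j(c,f):h\mapsto c+fw^j+\zeta h,\qquad
\mathsf W_j(c,f):h\mapsto\frac{h-c-fw^j}{\zeta}.
\]
Each row of the table is then the identity
\[
(\text{state})\circ(\text{read})=(\text{write})\circ(\text{new state}).
\]
In the first three rows the two sides have the common values
\[
\frac{e(g-u-gwh)}{g-\mu uw-gwh},\qquad \frac{-ewh}{\zeta-wh},\qquad \frac{e(g-wh)}{g-\mu w^2h}.
\]
In the next five they are
\[
\frac{ewh}{\zeta-fw^{j+2}h},\qquad \frac{eu}{\zeta(1-wh)-fuw^{j+1}},\qquad c+fw^{j+1}+\zeta(v+wh),
\]
\[
c+f+\frac{\zeta u}{1-wh},\qquad c+f+\zeta wh .
\]
In the last five they are
\[
\frac{e\zeta wh}{1+fw^{j+2}h},\quad \frac{e\zeta u}{1-wh+fuw^{j+1}},\quad \frac{v-c-fw^{j+1}+wh}{\zeta},\quad \frac{v-c-f+wh}{\zeta},\quad \frac{wh}{\zeta}.
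\]
The letters are contractions, and the initial state is fixed by reading $L_1$. Iterating the identities therefore gives $h'_{n-1}=\mathsf R(1-b^{-1},1-b)(h_n)$ for $n\ll0$. For $h=\Gamma(y)$ and $g=1-b^{-1}$,
\[
g-h=-\frac{1+bx+(x+b)y}{b(1+xy)},\qquad g-\mu wh=g\,\frac{1+bx+x(x+b)y}{(1+x)(1+xy)} .
\]
Hence $h'_{n-1}=\Gamma(\omega y)$, that is, $\rho'=\Omega\rho$.

3) Let a block (\ref{block}) begin at $n$, and put $\tilde n=n+2k+1$ and $a=\lambda^{2k+1}(1-\sum c_iw^i)$. Note that $a$ is a polynomial in $\lambda$ and lies in $z^{-2k-1}\F[x]$. Consider the recursion
\[
\chi(\tilde n)=\chi^+(n)/u,\qquad \chi^+(\tilde n)=a\chi(\tilde n)-\chi(n).
\]
At regular sites this is (\ref{sp}), with $\chi^+(n)=u(n)\chi(n+1)$. Let $\varphi$ and $\psi$ be the solutions equal to $z^{-n}$ and $z^n+\rho z^{-n}$ for $n\ll0$. Then $\psi(z)=\varphi(1/z)+\rho\varphi(z)$, and similarly for $\psi^+$. Induction with (\ref{block}) gives, at every beginning $n$ of a block or of the final string of $Z$'s,
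\[
\varphi\in z^{-n}\F[x],\quad \varphi^+\in z^{-n-1}\F[x],\quad \psi\in z^n(1+x\F[[x]]),\quad \psi^+=h_n\psi/\lambda .
\]
The Wronskian $\varphi^+\psi-\varphi\psi^+$ starts as $z^{-1}-z$ and is divided by $u$ at each step, so it is nonzero.

We claim that $\tau_m\ne0$ for $m=n-1$ and $m=n$. Otherwise the homogeneous system (\ref{mar}), with index $m$, has a polynomial solution $K\neq0$. Put $\varphi^\circ=z^{-m}K(x)$ and $\psi^\circ=\varphi^\circ(1/z)+\rho\varphi^\circ(z)$, so that $\psi^\circ=O(z^{m+2})$. By the orders just listed,
\[
\varphi\psi^\circ-\varphi^\circ\psi=\varphi(z)\varphi^\circ(1/z)-\varphi(1/z)\varphi^\circ(z)
\]
contains no negative power of $z$. A Laurent polynomial of the form $P(z)-P(1/z)$ with this property is zero. In the same way $\varphi^+\psi^\circ-\varphi^\circ\psi^+=0$. The Wronskian is nonzero, so $\varphi^\circ=0$, a contradiction.

If $n-1$ and $n$ are regular, the claim shows that $\tau_{n-2},\dots,\tau_{n+1}$ are nonzero. Write $\varphi(j)=z^{-j}K_j(x)$ for $j=n,n+1$. The recursion gives $uK_{n+1}(0)=K_n(0)$, and (\ref{mar}) gives $\tau_jK_j(0)=\tau_{j-2}$. This proves the formula for $u$.

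So far we have not used the finiteness of $\F$, so the same formula holds for the lifted solution. At $t=0$ the coefficients of $\rho$ are integer polynomials in the $u(n)$. Also $\Omega$ is a unit of $\mathcal O((x))$. Hence the lifted $\tau_j(t)$ lie in $\mathcal O$ and reduce to those over $\F$. The four of them in the formula are therefore units, and the assertion follows.

4) Let $\rho(0)=x^\nu(c_0+c_1x+\dots)$ with $c_0\neq0$. We have
\begin{equation}\label{om}
\omega=b\,(1+\varepsilon x+\dots),\qquad \varepsilon=b^{-1}-b\neq0 .
\end{equation}
At time $t=(p-1)j$ the determinant $\tau_{\nu-t+1}$ has size two, and equals $1+c_1-j\varepsilon c_0-c_0^2$. It vanishes for some $j\in\{0,\dots,p-1\}$. By the claim in 3), the word then has a site that is not regular.
\end{proof}

\section{Constants of motion and periods}

Assume again that $b$ and $1-b^2$ are units. The constants of motion of \cite{B} are sums over the whole lattice. They require a finite support, which the evolution need not preserve. For example, if $d=0$ and $q(n)=\delta_{n0}$, then $q'(n)\equiv(-b)^n(1-b^2)$ modulo $\m$ for all $n\ge0$. The spectral transform provides constants that are always defined.

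We treat CA3 and CA5 together, writing $r$ also for the datum $\rho$ of CA5. The \emph{front} of a state is its leftmost nontrivial site. Let $\ell$ be the order of $b$ in $\F^\times$, and let $\Theta=\Z/\ell\times\Z_p$, where $\Z_p$ denotes the $p$-adic integers. The series $\omega^\ell$ lies in the pro-$p$ group $1+\m+xA[[x]]$. So $\omega^\theta$ is defined by continuity for every $\theta\in\Theta$.

To each $r\ne0$ we attach a nonzero series $[r]\in\F((x))$. Take the largest $i$ such that all coefficients of $r$ lie in $\m^i$. Then $[r]$ is the first nonzero coordinate of $r$ in a fixed ordered basis of $\m^i/\m^{i+1}$. Over a field, $[r]=r$.

Fix representatives of $\F^\times/\langle b\rangle$. For each $j\ge0$ fix an $\F_p$-linear complement $H_j\subset\F$ of the line $\F_p\,\varepsilon^{p^j}$, with $\varepsilon$ as in (\ref{om}). Call a series $I$ \emph{reduced} if
\[
[I]=c\,(1+I_1x+I_2x^2+\dots),
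\]
where $c$ is one of the representatives and $I_{p^j}\in H_j$ for all $j$.

\begin{theorem}
1) Every $r\ne0$ is uniquely of the form $x^\nu\omega^\theta I$, with $\nu\in\Z$, $\theta\in\Theta$ and $I$ reduced. The evolution is $(\nu,\theta,I)\mapsto(\nu-1,\theta+1,I)$.\newline
2) The coefficients of $I$ are translation invariant constants of motion. Every translation invariant constant of motion that is $x$-adically continuous for $r\neq0$ is a function of them. Over a field, the $I_j$ with $j\notin\{1,p,p^2,\dots\}$ take arbitrary values independently, and $I_j$ depends only on the first $j+1$ sites from the front.\newline
3) Over a field, the first $M$ sites from the front have least period exactly $\ell\,p^{\lceil\log_pM\rceil}$, for every nontrivial state. Over $\Z/p^k$ the period divides $p^{k-1}$ times this number.
\end{theorem}

\begin{proof}
1) Multiplying $r$ by $x^\nu\omega^\theta$ multiplies $[r]$ by the reduction of that series. So it suffices to argue over $\F$. The order of $r$ fixes $\nu$, and its leading coefficient fixes the component of $\theta$ in $\Z/\ell$. For $a\in\Z_p$, (\ref{om}) gives
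\begin{equation}\label{frob}
(\omega/b)^{ap^j}=1+a\,\varepsilon^{p^j}x^{p^j}+O(x^{p^j+1}).
\end{equation}
So the condition on $I_{p^j}$ fixes the $j$-th $p$-adic digit of $\theta$, and that digit does not affect lower coefficients. The evolution follows from $\Omega=\omega/x$.

2) A translation multiplies $r$ by a power of $x$, so it does not change $I$. A translation invariant constant of motion is invariant under multiplication by $x$ and by $\omega$. If it is continuous, it is invariant under all $\omega^\theta$, because $\Z$ is dense in $\Theta$. Hence it depends on $I$ alone.

Over a field, every reduced series occurs, since the spectral transform is onto. By (\ref{frob}), $I_j$ depends only on $x^{-\nu}r\bmod x^{j+1}$, that is, on the first $j+1$ sites.

3) The first $M$ sites correspond bijectively to the first $M$ coefficients of $r$. Each time step multiplies this truncated series by $\omega$ modulo $x^M$. Over a field the truncated series is a unit, so the period is the order of $\omega$ modulo $x^M$. By (\ref{frob}) that order is $\ell\,p^{\lceil\log_pM\rceil}$. Over $\Z/p^k$, a series congruent to $1$ modulo $(p,x^M)$ has its $p^{k-1}$-th power congruent to $1$ modulo $x^M$.
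\end{proof}

So the period of $M$ sites grows linearly in $M$, although their number of states grows exponentially. By Theorem 3, the same construction applied to the $A((x))$-component of the datum gives constants of motion for CA4.

We end with the two simplest constants of CA3 over a field, for $s=0$. Let $q_0\neq0,q_1,q_2$ be the first three values from the front. By (\ref{schur}), $x^{-\nu}r=q_0(1+f_1x+f_2x^2+\dots)$, where
\[
f_1=\frac{N(q_0)\,q_1}{q_0},\qquad f_2=\frac{N(q_0)\big(N(q_1)\,q_2+d\,q_0q_1^2\big)}{q_0}.
\]
One time step multiplies $q_0$ by $b$, adds $b^{-1}-b$ to $f_1$, and adds $b^2-b^{-2}$ to $2f_2-f_1^2$. Hence the following quantities are conserved:
\[
J_0=q_0^{\,\ell},\qquad J_1=2f_2-f_1^2+(b+b^{-1})f_1 .
\]

\end{document}
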